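\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\tu}{\tilde u}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The Golden Ratio Encoder as a Flaky Beta-Encoder:\\
A Short Proof of Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Daubechies,
G\"unt\"urk, Wang and Y{\i}lmaz that the golden ratio encoder remains
stable when its threshold, its multiplier and its additions are all
imprecise. We show that the encoder produces, bit for bit, the output
of an ordinary beta-encoder with a fluctuating threshold, and that the
fluctuation can be bounded without any knowledge of the bits. A single
inequality then yields the full ranges of gain, threshold and noise,
together with the original error constant. The same argument supplies
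robust quantization rules for the Polynacci encoders of every order.
\end{abstract}

\section{Introduction}

A Nyquist-rate analog-to-digital converter turns a real number $x$
into a string of bits, using components whose parameters are known
only approximately. One would like its error to decay exponentially in
the number of bits, and to go on doing so when the components drift.
The binary expansion meets the first demand but not the second, since
later bits cannot make up for a wrong comparison.

\emph{Beta-encoders} \cite{DDGV} gain this ability by working in a
base $\beta\in(1,2)$. Let $q_\tau(t)$ equal $1$ for $t\ge\tau$ and $0$
for $t<\tau$. Starting from $y_0=x$, a beta-encoder runs
\begin{equation}\label{beta}
y_{n+1}=\beta(y_n-b_n),\qquad b_n=q_{\theta_n}(y_n).
\end{equation}
Its state stays bounded, and $x=\sum_{n\ge0}b_n\beta^{-n}$, even if the
quantizer is \emph{flaky}, with a threshold $\theta_n$ that wanders
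over $[1,1/(\beta-1)]$. The multiplier $\beta$, however, has to be
exact, or else be estimated from the output \cite{DY,W}.

The \emph{golden ratio encoder} (GRE) of Daubechies, G\"unt\"urk, Wang
and Y{\i}lmaz \cite{DGWY} removes this difficulty for the base
$\phi=(1+\sqrt5)/2$. It updates its state by additions alone, and uses
a multiplier, of gain $\alpha$, only to form the input of its
quantizer. The main result of \cite{DGWY} (Theorem~8 and Corollary~9;
all numbers refer to the arXiv version) is that every $\alpha\in(1,3)$
gives an exponentially accurate encoder which tolerates errors in both
gain and threshold, and that stability survives additive noise on an
explicit smaller range of $\alpha$. Ward \cite{W} proved stability
with leaky delay elements for a narrower range of gains.

The only proof of the full result known to us is the original one,
which takes place in the plane. It constructs two overlapping
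rectangles that have the same image under the two branches of the
encoder, and solves for the eight lengths that determine them. It then
has to decide which threshold lines pass through the overlap. The
answer is a pair of piecewise formulas, stated there without proof,
from which the theorem is extracted by monotonicity and inversion.

Here we replace this construction by a reduction to \eqref{beta}. The
state of the GRE splits into two numbers. One of them obeys a
contracting recursion, and so is bounded \emph{whatever the bits are}.
The other is the state of a beta-encoder, to which the first appears
merely as an error in the threshold. It remains only to check that
this error is one that a beta-encoder tolerates, and that is a single
inequality.

The ingredients have precedents. The two numbers are coordinates along
the eigendirections used in \cite{DGWY}, and our bounds on them
describe the rectangle found there. The argument for the flaky
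beta-encoder is that of \cite{DDGV}, and digits $\pm1$ are used for
the GRE in \cite{W}. Bounding the conjugates of a remainder
independently of the digits is a standard device for expansions in a
Pisot base; see, e.g., \cite{S}. Our contribution is the reduction
that combines them.

Section~\ref{scheme} fixes the model and Section~\ref{scalar} derives
the two recursions. Section~\ref{stab} contains the proof, which uses
no outside results, and Section~\ref{compare} matches its conclusions
with those of \cite{DGWY}. Section~\ref{poly}, which is not needed for
the main theorem, applies the reduction to encoders of higher order.

\section{Robustness of the Golden Ratio Encoder}

\subsection{The scheme with imperfect components}\label{scheme}

Given an input $x$, the GRE sets $u_0=x$, $u_1=0$ and computes
\begin{equation}\label{rec}
u_{n+2}=u_{n+1}+u_n-b_n+\epsilon_n,\qquad
b_n=q_{\tau_n}(u_n+\alpha_nu_{n+1}),\qquad n\ge0.
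\end{equation}
The gain $\alpha_n$, the threshold $\tau_n$ and the noise $\epsilon_n$
may change at every step, in a way that may depend on the input and on
the past. This covers the flaky quantizer $Q^{\nu_1,\nu_2}_{\alpha'}$
of \cite{DGWY}, which returns $0$ if $u_n+\alpha'u_{n+1}<\nu_1$,
returns $1$ if $u_n+\alpha'u_{n+1}\ge\nu_2$, and returns either bit in
between: take $\alpha_n=\alpha'$, with $\tau_n=\nu_1$ when the bit is
$1$ and $\tau_n=\nu_2$ when it is $0$. The encoder is \emph{stable} on
a set $X$ if $(u_n)$ is bounded uniformly for $x\in X$.

\subsection{Two scalar recursions and the approximation error}
\label{scalar}

The roots of $r^2=r+1$ are $\phi$ and $\psi:=-1/\phi$, and
$\phi-\psi=\sqrt5$. For either root, \eqref{rec} gives
\begin{equation}\label{root}
u_{n+1}+ru_{n+2}=r\,(u_n+ru_{n+1}-b_n+\epsilon_n).
\end{equation}
Iterating this with $r=\phi$, we obtain the error formula of
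\cite{DGWY},
\begin{equation}\label{err}
x-\sum_{n=0}^{N-1}(b_n-\epsilon_n)\phi^{-n}
=\phi^{-N}(u_N+\phi u_{N+1}).
\end{equation}
To treat both values of the bit at once, put $\tu_n:=2u_n-1$ and
$s_n:=2b_n-1\in\{-1,1\}$, and define
\[
w_n:=\tu_n+\phi\,\tu_{n+1},\qquad z_n:=\tu_n+\psi\,\tu_{n+1}.
\]
Since $\tu_{n+2}=\tu_{n+1}+\tu_n-s_n+2\epsilon_n$, the computation
\eqref{root} also shows that
\begin{equation}\label{wz}
w_{n+1}=\phi\,(w_n-s_n+2\epsilon_n),\qquad
z_{n+1}=\psi\,(z_n-s_n+2\epsilon_n).
\end{equation}

\subsection{Stability with respect to threshold, gain and noise}
\label{stab}

Fix $\gamma\in[0,1/\phi)$, which will measure the noise, and define
the \emph{margin} $m(\alpha)$ by
\begin{equation}\label{margin}
\sqrt5\,m(\alpha):=(\alpha-\psi)(\phi^{-1}-\gamma)
-|\phi-\alpha|\,(\phi+\gamma).
\end{equation}
Write $A-|B|=\min\{A-B,A+B\}$ and multiply out, using
$\phi+\phi^{-1}=\phi^2-\phi^{-2}=\sqrt5$, $\phi-\phi^{-1}=1$ and
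$\phi^2+\phi^{-2}=3$. The result is
\begin{equation}\label{margin2}
m(\alpha)=\min\Big\{\alpha-1-\gamma,\;
\frac{3+\gamma-(1+2\gamma)\alpha}{\sqrt5}\Big\}.
\end{equation}

\begin{prop}\label{main}
Suppose that for all $n$,
\begin{equation}\label{hyp}
|2\tau_n-1-\alpha_n|\le m(\alpha_n)
\qquad\text{and}\qquad 2|\epsilon_n|\le\gamma\phi^{-2}.
\end{equation}
If the bounds
\begin{equation}\label{bounds}
|z_n|\le\phi+\gamma,\qquad |w_n|\le\phi^2-\gamma
\end{equation}
hold for $n=0$, then they hold for every $n$.
\end{prop}

\begin{IEEEproof}
\emph{The sequence $z_n$ is bounded whatever the bits are.} By
\eqref{wz} and induction,
\begin{equation}\label{zstep}
|z_{n+1}|\le\phi^{-1}(\phi+\gamma+1)+\gamma\phi^{-2}=\phi+\gamma.
\end{equation}

\emph{The quantizer compares $w_n$ with a small threshold.} We have
$s_n=1$ exactly when $\tu_n+\alpha_n\tu_{n+1}\ge2\tau_n-1-\alpha_n$,
and
\[
\sqrt5\,(\tu_n+\alpha_n\tu_{n+1})
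=(\alpha_n-\psi)\,w_n+(\phi-\alpha_n)\,z_n.
\]
As $m(\alpha_n)\ge0$, we have $\alpha_n\ge1>\psi$. So $s_n=1$ exactly
when
\[
w_n\ge t_n:=
\frac{\sqrt5\,(2\tau_n-1-\alpha_n)-(\phi-\alpha_n)z_n}{\alpha_n-\psi}.
\]
By \eqref{hyp}, the bound on $z_n$ and \eqref{margin}, we get
$|t_n|\le\phi^{-1}-\gamma$.

\emph{A beta-encoder tolerates such a threshold.} Assume
$|w_n|\le\phi^2-\gamma$. Then
$\gamma-\phi^{-1}\le s_nt_n\le s_nw_n\le\phi^2-\gamma$. Subtracting
$1$ gives $|w_n-s_n|=|s_nw_n-1|\le\phi-\gamma$, and so by \eqref{wz},
\begin{equation}\label{wstep}
|w_{n+1}|\le\phi(\phi-\gamma)+\gamma\phi^{-1}=\phi^2-\gamma.
\end{equation}
This completes the induction.
\end{IEEEproof}

The stability theorem follows, with explicit tolerances.

\begin{thm}\label{stabthm}
Let $0\le\mu<(2\phi^2\sqrt{\phi+2})^{-1}$, put
$\gamma:=2\mu\phi\sqrt{\phi+2}$, and let
\begin{equation}\label{range}
1+\gamma<\alpha<\frac{3+\gamma}{1+2\gamma}.
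\end{equation}
Set $\eta:=m(\alpha)/4$, which is positive, and
$\nu_1:=\frac{1+\alpha}2-\eta$, $\nu_2:=\frac{1+\alpha}2+\eta$. If
\[
|\alpha_n-\alpha|\le\eta,\qquad \nu_1\le\tau_n\le\nu_2,\qquad
|\epsilon_n|\le\mu\qquad\text{for all }n,
\]
then the encoder \eqref{rec} is stable on
$X_\mu:=[\gamma/2,\,1+\gamma/2]$. In fact \eqref{bounds} holds, and
$-1/2<u_n<3/2$, for all $n$ and all $x\in X_\mu$.
\end{thm}

\begin{IEEEproof}
The assumption on $\mu$ says that $\gamma<1/\phi$, and by
\eqref{margin2} the assumption on $\alpha$ says that $m(\alpha)>0$.
Since $1+2\gamma<\sqrt5$, the function $m$ is $1$-Lipschitz. Hence
\[
|2\tau_n-1-\alpha_n|\le3\eta=m(\alpha)-\eta\le m(\alpha_n).
\]
Also $2|\epsilon_n|\le2\mu\le\gamma\phi^{-2}$, because
$\sqrt{\phi+2}>\phi$. Thus \eqref{hyp} holds. For $x\in X_\mu$,
\[
w_0=2x-\phi^2\in[\gamma-\phi^2,\,0],\qquad
z_0=2x-\psi^2\in[-1,\,\phi+\gamma],
\]
so Proposition~\ref{main} applies. Finally $0\le u_0<3/2$, and
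$|\tu_{n+1}|=|w_n-z_n|/\sqrt5\le(\phi^2+\phi)/\sqrt5<2$ for $n\ge0$.
\end{IEEEproof}

\begin{cor}\label{acc}
Let $1<\alpha<3$, and take $\eta,\nu_1,\nu_2$ from
Theorem~\ref{stabthm} with $\mu=0$. If $|\alpha_n-\alpha|\le\eta$,
$\nu_1\le\tau_n\le\nu_2$ and $\epsilon_n=0$ for all $n$, then for
every $x\in[0,1]$ and $N\ge1$,
\begin{equation}\label{accuracy}
0\le x-\sum_{n=0}^{N-1}b_n\phi^{-n}\le(1+\phi)\,\phi^{-N}.
\end{equation}
\end{cor}

\begin{IEEEproof}
By \eqref{bounds}, the number $u_N+\phi u_{N+1}=(w_N+\phi^2)/2$ lies
in $[0,\phi^2]=[0,1+\phi]$. Now use \eqref{err}.
\end{IEEEproof}

\subsection{Comparison with the original statements}\label{compare}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Theorem~8 of \cite{DGWY} has the same range of $\mu$ as
Theorem~\ref{stabthm}. In our notation its gains lie between
$\alpha_{\min}=1+\gamma$ and
\[
\alpha_{\max}=3-\frac{5\gamma}{1+2\gamma/\phi}
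\le3-\frac{5\gamma}{1+2\gamma}=\frac{3+\gamma}{1+2\gamma},
\]
so \eqref{range} contains its range. (The difference appears to be a
misprint in \cite{DGWY}.) Corollary~\ref{acc} is Corollary~9 there,
with the same constant.

\item Theorem~8 of \cite{DGWY} does not name its set of inputs. Its
proof treats initial states in a rectangle $R(\mu)$, which in our
coordinates is \eqref{bounds}, and $(x,0)\in R(\mu)$ exactly when
$x\in X_\mu$. For $\mu>0$ no quantizer can be stable at $x=0$: if
$\epsilon_n=-\mu/2$ for all $n$, then \eqref{err} gives
$u_N+\phi u_{N+1}\le-\phi^N\mu/2$ for $N\ge1$.

\item The intermediate results of \cite{DGWY} are recovered as well.
The first condition in \eqref{hyp} places the threshold between
$(1+\alpha-m(\alpha))/2$ and $(1+\alpha+m(\alpha))/2$, and these are
the functions $\nu_{\min}$ and $\nu_{\max}$ of Proposition~7 there.
The proof of Lemma~6 there lets the noise displace the pair
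$(u_{n+1},u_{n+2})$ by any vector of length at most $\mu$. By the
Cauchy--Schwarz inequality, this changes $z_{n+1}$ by at most
$2\mu\sqrt{1+\psi^2}=\gamma\phi^{-2}$ and $w_{n+1}$ by at most
$2\mu\sqrt{1+\phi^2}=\gamma\phi^{-1}$. These are exactly the noise
terms in \eqref{zstep} and \eqref{wstep}, so our proof covers that
case unchanged.

\item By the left inequality in \eqref{accuracy}, all inputs in
$[0,\phi^{1-N})$ give $b_0=\dots=b_{N-1}=0$. Every $N$-bit decoder
therefore has worst-case error at least $\phi^{1-N}/2$, even when the
components are exact. The one decoder $\sum_{n<N}b_n\phi^{-n}$ comes
within a factor $2\phi$ of this bound for all the perturbed encoders
of Corollary~\ref{acc}. In the terminology of \cite{DGWY}, the GRE is
\emph{strongly robust in approximation}.
\end{enumerate}

\section{Higher order schemes: robust Polynacci encoders}\label{poly}

For $L\ge2$, the Polynacci encoder of \cite[Section~IV]{DGWY} starts
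from $u_0=x$, $u_1=\dots=u_{L-1}=0$ and runs
$u_{n+L}=u_{n+L-1}+\dots+u_n-b_n$. The existence of stable
quantization rules is announced there, and the proof is deferred. Our
reduction makes no use of planar geometry, so it applies here too. We
take
\begin{equation}\label{polyq}
b_n=q_{\tau_n}\Big(\sum_{j=0}^{L-1}\alpha_{n,j}\,u_{n+j}\Big).
\end{equation}
We need the classical fact \cite{M} that $r^L=r^{L-1}+\dots+r+1$ has
$L$ distinct roots, of which one, $\beta$, lies in $(1,2)$, while the
others satisfy $|r|<1$. For a root $r$ and $0\le j<L$, put
$c_j(r):=1+r^{-1}+\dots+r^{-j}$.

\begin{thm}\label{polythm}
Let $L\ge2$ and $1<\tau<1/(\beta-1)$. There is $\eta>0$ such that if
$|\tau_n-\tau|\le\eta$ and $|\alpha_{n,j}-c_j(\beta)|\le\eta$ for all
$n$ and $j$, then the Polynacci encoder with the rule \eqref{polyq} is
stable on $[0,1]$, and for all $x\in[0,1]$ and $N\ge1$,
\[
0\le x-\sum_{n=0}^{N-1}b_n\beta^{-n}\le\frac{\beta^{1-N}}{\beta-1}.
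\]
\end{thm}

\begin{IEEEproof}
For each root $r$, let $y_n(r):=\sum_{j=0}^{L-1}c_j(r)u_{n+j}$. From
$c_0(r)=1$, $c_{L-1}(r)=r$ and $rc_j(r)=r+c_{j-1}(r)$ we obtain
\[
y_0(r)=x,\qquad y_{n+1}(r)=r\,(y_n(r)-b_n).
\]
For $r\ne\beta$, it follows that
$|y_n(r)|\le1+|r|+\dots+|r|^n\le1/(1-|r|)$, whatever the bits are. The
vectors $(c_j(r))_j$ are left eigenvectors of the companion matrix for
distinct eigenvalues, so they form a basis of $\mathbb{C}^L$. Hence
there is a constant $B$, depending only on $L$, such that
\begin{equation}\label{polyind}
0\le y_n(\beta)\le\beta/(\beta-1)
\end{equation}
implies $|u_{n+j}|\le B$ for $0\le j<L$. Choose $\eta>0$ so that
$\tau\pm(1+LB)\eta$ both lie in $[1,1/(\beta-1)]$.

Now \eqref{polyind} holds for $n=0$. If it holds for some $n$, then
$b_n=q_{\theta_n}(y_n(\beta))$, where
\[
\theta_n:=\tau_n-\sum_{j=0}^{L-1}
\big(\alpha_{n,j}-c_j(\beta)\big)u_{n+j}\in[1,1/(\beta-1)].
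\]
For either value of the bit this gives
$0\le y_n(\beta)-b_n\le1/(\beta-1)$, which is \eqref{polyind} for
$n+1$. Thus $|u_n|\le B$ for all $n$, and the error bound follows from
$x-\sum_{n<N}b_n\beta^{-n}=\beta^{-N}y_N(\beta)$.
\end{IEEEproof}

\begin{thebibliography}{9}

\bibitem{DDGV}
I.~Daubechies, R.~A. DeVore, C.~S. G\"unt\"urk, and V.~A.
Vaishampayan, ``A/D conversion with imperfect quantizers,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, pp.~874--885, 2006.

\bibitem{DY}
I.~Daubechies and \"O.~Y{\i}lmaz, ``Robust and practical
analog-to-digital conversion with exponential precision,''
\emph{IEEE Trans. Inf. Theory}, vol.~52, no.~8, pp.~3533--3545, 2006.

\bibitem{W}
R.~Ward, ``On robustness properties of beta encoders and golden ratio
encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9,
pp.~4324--4334, 2008; arXiv:0806.1083.

\bibitem{DGWY}
I.~Daubechies, C.~S. G\"unt\"urk, Y.~Wang, and \"O.~Y{\i}lmaz, ``The
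golden ratio encoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
no.~10, pp.~5097--5110, 2010; arXiv:0809.1257.

\bibitem{S}
K.~Schmidt, ``On periodic expansions of Pisot numbers and Salem
numbers,'' \emph{Bull. London Math. Soc.}, vol.~12, pp.~269--278,
1980.

\bibitem{M}
E.~P. Miles, Jr., ``Generalized Fibonacci numbers and associated
matrices,'' \emph{Amer. Math. Monthly}, vol.~67, pp.~745--752, 1960.

\end{thebibliography}

\end{document}
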